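\documentclass[twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{New linear tail-free massless Klein--Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Massless fields on curved backgrounds develop tails inside the light cone. Asenjo and Hojman enforced null geodesic propagation with a non-linear equation, which changes the theory even in flat spacetime and whose waves cannot cross caustics. We construct a linear equation for a field that depends on a null direction, the scalar field being its average over directions. The equation is local, Lagrangian and conformally invariant. On every globally hyperbolic spacetime it has global solutions for all smooth data and obeys Huygens' principle exactly. It reproduces the conformally coupled Klein--Gordon field when the Weyl tensor vanishes, and it extends to every spin. We also determine when the tails can be removed without enlarging the field. For non-compact Cauchy surfaces, a lower-order coupling, even a non-linear or non-local one, can remove them if and only if no null geodesic has conjugate points.
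\end{abstract}

\maketitle

\section{Introduction}

In flat spacetime a flash of light is seen for an instant, and nothing follows it. This is Huygens' principle, and it is the exact sense in which a massless wave behaves like a collection of massless particles. Gravity spoils the correspondence. The particles still follow null geodesics, but part of the wave is scattered by the curvature and arrives late, as a tail \cite{dwb,fried}.

The simplest example is the conformally coupled scalar field with a source $f$,
\begin{equation}\label{KG}
P\Phi\equiv-\Box\Phi+\frac{R}{6}\Phi=f\, .
\end{equation}
It has no tails on conformally flat and plane wave backgrounds, but these are exceptional. In vacuum, only flat spacetime and plane waves are free of tails \cite{mcl,survey}.

Asenjo and Hojman \cite{AH} sought a modified equation whose waves follow null geodesics on every background. They found the Lagrangian and conformally invariant equation
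\begin{equation}\label{AH}
\Box\Phi-\frac{\Box|\Phi|}{|\Phi|}\Phi=0\, .
\end{equation}
For $\Phi=\phi e^{iS}$ and $k_\mu=\partial_\mu S$, it reduces to the laws of geometrical optics,
\begin{equation}\label{GO}
k_\mu k^\mu=0\, ,\qquad \nabla_\mu(\phi^2k^\mu)=0\, .
\end{equation}
They suggested that every other coupling leaves tails, and they proposed the extension to fields with spin as a further problem. A similar subtraction had been made in the Helmholtz equation \cite{philbin}, and the corresponding Bohm potentials of other wave equations were studied later \cite{HA}.

Other approaches have been considered. Nolan \cite{nolan} used the part of the Green function that lies on the light cone as a local tail-free comparison field, noting that it does not solve the wave equation. Knill \cite{knill} obtained sharp propagation in Euclidean space of any dimension by deforming the time derivative, which singles out an initial instant. For electromagnetism, Fletcher and Weatherall \cite{FW} doubted that Huygens' principle could be restored without losing conformal invariance. We know of no earlier linear and conformally invariant equation that is tail-free on all backgrounds and gives the usual field in flat spacetime.

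The purpose of this work is to construct one. Section~\ref{old} shows where Eq.~\eqref{AH} fails. The new equation is derived in Sec.~\ref{new} and extended to all spins in Sec.~\ref{spin}. It involves a field with more components than $\Phi$, and Sec.~\ref{coup} determines when a lower-order coupling of $\Phi$ alone would suffice.

Throughout, spacetime is smooth, connected, four-dimensional and globally hyperbolic, with the conventions of Ref.~\cite{wald}. We fix a smooth time function $t$ whose level sets are spacelike Cauchy surfaces. Null geodesics are also called rays, and a dot is a derivative with respect to their affine parameter $\lambda$.

\section{Non-linear modified massless Klein--Gordon equation}
\label{old}

Equation \eqref{AH} differs from Eq.~\eqref{KG} already in flat spacetime. The condition $k_\mu k^\mu=0$ restricts its Cauchy data, while every positive function solves it with $k_\mu=0$.

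It also has a global limitation: \emph{a smooth solution cannot carry a wave along a ray with conjugate points.} Let $\Phi$ be smooth everywhere and satisfy Eq.~\eqref{AH} where it is not zero. Take a point where $\phi\neq0$ and $k\neq0$, and let $\gamma$ be the inextendible ray tangent to $k$. The neighbouring rays in the surface of constant $S$ are described by a $2\times2$ matrix $Y$ of transverse Jacobi fields, equal to the identity at that point. Since $k$ is a gradient, $Y^T\dot Y$ is symmetric.

By Eqs.~\eqref{GO}, $\phi^2\det Y$ is a non-zero constant for as long as $\phi\neq0$. Both factors are continuous on all of $\gamma$, so neither can reach zero. The Jacobi fields that vanish at any given $\lambda_1$ are then spanned by the columns of
\begin{equation}
Y(\lambda)\int_{\lambda_1}^{\lambda}(Y^TY)^{-1}d\lambda'\, .
\end{equation}
This matrix is invertible for $\lambda\neq\lambda_1$, so $\gamma$ has no conjugate points.

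Under the null energy and generic conditions, every complete ray has conjugate points \cite{wald}. In a null complete spacetime of this kind, all smooth global solutions of Eq.~\eqref{AH} therefore have $k_\mu=0$. The cause is that a single phase assigns only one direction to each point.

\section{New linear modified massless Klein--Gordon equation}
\label{new}

We therefore keep all directions at once, and consider functions $h(x,k)$ of a point and a future null vector. Such a function has degree $d$ if $h(x,ck)=c^dh(x,k)$ for $c>0$. Define
\begin{equation}
\nabla_\mu h=\partial_\mu h-\Gamma^\rho_{\mu\nu}k^\nu\frac{\partial h}{\partial k^\rho}\, ,\qquad X=k^\mu\nabla_\mu\, ,
\end{equation}
so that $X$ is the derivative along rays. For an observer with four-velocity $u$, write $k=\omega(u+e)$, with $e$ a unit vector orthogonal to $u$. The average over directions is
\begin{equation}
\langle h\rangle=\frac{1}{4\pi}\int h(x,u+e)\,d^2e\, .
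\end{equation}

For degree $-2$ this average does not depend on the observer. Indeed, for any positive $\omega'$ of degree one and any test function $\chi$ on $(0,\infty)$,
\begin{equation}
\int h\,\chi(\omega')\frac{d^3k}{\omega}=4\pi\langle h\rangle\int\chi(r)\frac{dr}{r}\, ,
\end{equation}
and $d^3k/\omega$ is Lorentz invariant. Parallel transport therefore preserves the average, so $\nabla_\mu\langle h\rangle=\langle\nabla_\mu h\rangle$. In particular, $\langle Xh\rangle=\nabla_\mu\langle k^\mu h\rangle$ when $h$ has degree $-3$.

Our variable is a complex field $\psi(x,k)$ of degree $-2$. With $\mathcal R=\frac12R_{\mu\nu}k^\mu k^\nu$, its Lagrangian density is
\begin{equation}\label{Lag}
\mathcal L=\sqrt{-g}\,\big\langle|X\psi|^2-\mathcal R|\psi|^2+f^*\psi+f\psi^*\big\rangle\, .
\end{equation}
The source $f(x)$ couples only to the average of $\psi$, which we identify with the scalar field. Varying $\psi^*$ gives
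\begin{equation}\label{main}
(k^\mu\nabla_\mu)^2\psi+\frac12R_{\mu\nu}k^\mu k^\nu\psi=f\, ,\qquad \Phi=\langle\psi\rangle\, .
\end{equation}

To pose the Cauchy problem, take a smooth spacelike Cauchy surface $\Sigma$ with future unit normal $u$ and extrinsic curvature $K=\nabla u$. Given functions $\Phi_0$ and $\Phi_1$ on $\Sigma$, we set there
\begin{align}
\psi&=\omega^{-2}\Phi_0\, ,\nonumber\\
X\psi&=\omega^{-1}\big[\Phi_1-e\cdot\nabla\Phi_0+\big(\mathrm{tr}K-K(e,e)\big)\Phi_0\big]\, .\label{data}
\end{align}

Equation \eqref{main} is our main result. It has the following properties on every background.
\begin{enumerate}
\item For all smooth $f$, $\Phi_0$ and $\Phi_1$ there is a unique smooth global solution. It satisfies $\Phi=\Phi_0$ and $u\cdot\nabla\Phi=\Phi_1$ on $\Sigma$.
\item There are no tails. The value $\Phi(x)$ depends only on $f$ along the rays from $x$ to $\Sigma$, and on $\Phi_0$, $\nabla\Phi_0$ and $\Phi_1$ at their endpoints.
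\item For $f=0$ there is a conserved current, whose charge is carried along rays.
\item The action, the equation and the data are invariant under $\tilde g_{\mu\nu}=\Omega^2g_{\mu\nu}$, $\tilde\psi=\Omega^{-3}\psi$, $\tilde f=\Omega^{-3}f$. This gives $\tilde\Phi=\Omega^{-1}\Phi$.
\item If the Weyl tensor vanishes, $\Phi$ is the solution of Eq.~\eqref{KG} with the same source and data.
\end{enumerate}

The construction draws on familiar ingredients. It turns Kirchhoff's spherical mean formula into a field equation. The operator $d^2/d\lambda^2+\mathcal R$ is the classical one that defines conformally invariant projective parameters on rays \cite{mark}. Covariant averages over null directions, and auxiliary fields depending on them, are used in the theory of hot plasmas \cite{htl}.

We now verify the five properties. Let $\gamma$ be the ray with $\gamma(0)=x$ and $\dot\gamma(0)=k$. It crosses $\Sigma$ once and transversally, at a parameter $\lambda_\Sigma$ that is smooth in $(x,k)$. Along $\gamma$, Eq.~\eqref{main} reads $\ddot\psi+\mathcal R\psi=f$. This linear ordinary differential equation has a unique global solution, which is smooth in $(x,k)$ and has degree $-2$ by scaling. Different rays are not coupled, so caustics play no role.

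Clearly $\Phi=\Phi_0$ on $\Sigma$. For $m$ tangent to $\Sigma$ we have $m\cdot\nabla\omega=-\omega K(m,e)$. Hence, at $\omega=1$,
\begin{equation}\label{tang}
m\cdot\nabla\psi=m\cdot\nabla\Phi_0+2K(m,e)\Phi_0\, .
\end{equation}
It follows that $u\cdot\nabla\psi=X\psi-e\cdot\nabla\psi$ equals
\begin{equation}
\Phi_1-2e\cdot\nabla\Phi_0+\big[\mathrm{tr}K-3K(e,e)\big]\Phi_0\, ,
\end{equation}
whose average is $\Phi_1$. This proves property 1.

Next let $b$ solve
\begin{equation}\label{b}
\ddot b+\mathcal Rb=0\, ,\qquad b(0)=0\, ,\quad\dot b(0)=-1\, .
\end{equation}
The derivative of $b\dot\psi-\dot b\psi$ is $bf$. Integrating and averaging,
\begin{equation}\label{sol}
\Phi(x)=\Big\langle\big(bX\psi-\dot b\psi\big)_{\lambda_\Sigma}+\int_{\lambda_\Sigma}^0b\,f(\gamma(\lambda))\,d\lambda\Big\rangle\, ,
\end{equation}
which is property 2. On vacuum backgrounds, such as the Schwarzschild and Kerr exteriors, one has simply $b=-\lambda$.

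For $f=0$, the Wronskian $\mathrm{Im}(\psi^*X\psi)$ is constant on each ray. Thus
\begin{equation}
J^\mu=\big\langle k^\mu\,\mathrm{Im}(\psi^*X\psi)\big\rangle\, ,\qquad\nabla_\mu J^\mu=0\, .
\end{equation}
This is property 3. The single null flow $\phi^2k^\mu$ of Eqs.~\eqref{GO} has become a superposition of null flows.

For property 4, put $\Upsilon_\mu=\partial_\mu\ln\Omega$ and $v=k\cdot\Upsilon$. If $m\cdot k=0$, the change of the connection gives, on functions of degree $d$,
\begin{equation}\label{conn}
m\cdot\tilde\nabla=m\cdot\nabla-v\,m\cdot\partial_k-d\,m\cdot\Upsilon\, .
\end{equation}
Taking $m=k$ gives $\tilde X=X-2dv$. Therefore
\begin{align}
\tilde X\tilde\psi&=\Omega^{-3}(X+v)\psi\, ,\label{X1}\\
\tilde X^2\tilde\psi&=\Omega^{-3}(X-v)(X+v)\psi\nonumber\\
&=\Omega^{-3}\big[X^2+(Xv)-v^2\big]\psi\, .\label{X2}
\end{align}
The extra terms cancel against $\tilde{\mathcal R}=\mathcal R-(Xv)+v^2$ \cite{wald}, so the equation is invariant. Since $\tilde\omega=\Omega\omega$, the average acquires a factor $\Omega^2$. This gives $\tilde\Phi=\Omega^{-1}\Phi$ and, after an integration by parts, the invariance of the action.

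Under the same change, $\mathrm{tr}K-K(e,e)$ becomes $\Omega^{-1}[\mathrm{tr}K-K(e,e)+2u\cdot\Upsilon]$. The bracket in Eqs.~\eqref{data} then gains the term $(u+e)\cdot\Upsilon\,\Phi_0$ and an overall factor $\Omega^{-2}$. This agrees with Eq.~\eqref{X1}, so the data are invariant too.

To prove property 5, define for $m\cdot k=0$
\begin{equation}
C(m)=m\cdot\partial_k(X\psi)+m\cdot\nabla\psi\, .
\end{equation}
This quantity vanishes on $\Sigma$. For $m=k$ it vanishes by homogeneity. For $m$ orthogonal to $u$ and $e$, Eqs.~\eqref{data} show that its first term is the negative of \eqref{tang}. Moreover, Eqs.~\eqref{conn} and \eqref{X1} give $\tilde C(m)=\Omega^{-3}C(m)$. In flat spacetime, for $m$ constant along the ray,
\begin{equation}
XC(m)=m\cdot\partial_k(X^2\psi)=m\cdot\partial_kf=0\, .
\end{equation}
If the Weyl tensor is zero, each ray is covered by conformally flat charts, and so $C=0$ everywhere.

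By conformal invariance it remains to check Eq.~\eqref{KG} in a flat chart. Set $k=(1,\vec e\,)$ and $\Pi=X\psi$, and let $\nabla_e$ be the gradient on the unit sphere. Then $C=0$ reads
\begin{equation}
\vec\nabla\psi=\vec e\,(\Pi-\partial_t\psi)-\nabla_e\Pi\, .
\end{equation}
Averaging in this frame, with $\langle\nabla_e\Pi\rangle=2\langle\vec e\,\Pi\rangle$, and averaging also the definition of $\Pi$, we find
\begin{align}
\vec\nabla\Phi&=-\langle\vec e\,\Pi\rangle-\partial_t\langle\vec e\,\psi\rangle\, ,\nonumber\\
\partial_t\Phi&=\langle\Pi\rangle-\vec\nabla\cdot\langle\vec e\,\psi\rangle\, .
\end{align}
Hence $\partial_t^2\Phi-\vec\nabla^2\Phi=\langle X\Pi\rangle=f$, as claimed.

\section{Massless fields with spin}
\label{spin}

The same equation describes any spin $n/2$ with $n\geq1$. Assume that spacetime is oriented, choose a spin structure, and write $k^{AA'}=\kappa^A\bar\kappa^{A'}$. A function has degree $(p,q)$ if it acquires the factor $c^p\bar c^{\,q}$ under $\kappa\to c\kappa$. Now $\nabla$ keeps $\kappa$ parallel, and $\partial_A$, $\bar\partial_{A'}$ are derivatives with respect to $\kappa^A$, $\bar\kappa^{A'}$. For $\psi$ of degree $(-n-2,-2)$ we impose
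\begin{equation}\label{spineq}
X^2\psi+\mathcal R\psi=0\, ,\qquad\Phi^{A\ldots L}=\langle\kappa^A\cdots\kappa^L\psi\rangle\, ,
\end{equation}
with $n$ indices. This follows from the Lagrangian $\sqrt{-g}\langle X\zeta\,X\psi-\mathcal R\zeta\psi\rangle$, where $\zeta$ is a partner field of degree $(n-2,-2)$.

The usual massless equation is
\begin{equation}\label{zrm}
\nabla_{AA'}\Phi^{AB\ldots L}=0\, .
\end{equation}
For $n\geq2$, its contraction with $u_B{}^{A'}$ contains only derivatives tangent to $\Sigma$, and is the Gauss constraint on the data. For $n\geq3$, the Weyl tensor imposes further algebraic constraints, those of Buchdahl \cite{PR}. Equation \eqref{spineq} is free of the latter.

\emph{Every smooth symmetric spinor $\Phi_0^{A\ldots L}$ on $\Sigma$, subject to the Gauss constraint if $n\geq2$, determines a global solution of Eq.~\eqref{spineq} with that initial value. The evolution is linear, conformally invariant and tail-free. If the Weyl tensor vanishes, it solves Eq.~\eqref{zrm}.} Our model here is Penrose's flat spacetime Kirchhoff formula for arbitrary spin \cite{PR}.

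To show this, we replace $C(m)$ by
\begin{equation}
C_{A'}=\bar\partial_{A'}(X\psi)+\kappa^A\nabla_{AA'}\psi\, .
\end{equation}
If $h$ has degree $(-2,-1)$, then $\langle\bar\partial_{A'}h\rangle=0$. This is seen by integrating $\bar\partial_{A'}[h\chi(\omega)]$ over spinor space, where the term containing $\chi'$ is proportional to $\int\chi'd\omega=0$. Consequently,
\begin{equation}\label{div}
\nabla_{AA'}\Phi^{AB\ldots L}=\langle\kappa^B\cdots\kappa^LC_{A'}\rangle\, .
\end{equation}

On $\Sigma$ we take
\begin{equation}\label{spindata}
\psi=(n+1)\,\omega^{-n-2}\,\Phi_0^{A\ldots L}\,\partial_A\omega\cdots\partial_L\omega\, .
\end{equation}
At $\omega=1$, the matrix $\kappa^A\partial_B\omega$ is the orthogonal projector onto $\kappa$. By Schur's lemma, the average of its $n$-th tensor power is $1/(n+1)$ on symmetric spinors. Thus $\Phi^{A\ldots L}$ has the required initial value.

We fix $X\psi$ on $\Sigma$ by demanding $C_{A'}=0$. Let $D$ be the tangential part of $\nabla$. Eliminating the normal derivative in favour of $X\psi$ gives
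\begin{align}
\omega C_{A'}&=\bar\partial_{A'}(\omega X\psi)+\beta_{A'}\, ,\nonumber\\
\beta_{A'}&=\omega\kappa^AD_{AA'}\psi-(\bar\partial_{A'}\omega)\,k\cdot D\psi\, .
\end{align}
Since $\bar\kappa^{A'}\beta_{A'}=0$, we have $\beta_{A'}=\bar\kappa_{A'}\beta$, with $\beta$ of degree $(-n,-2)$. So $C_{A'}=0$ is an inhomogeneous Cauchy--Riemann equation for $\omega X\psi$, a section of $\mathcal O(-n)$ over the sphere of directions. This bundle has no non-zero holomorphic section, so there is at most one solution. By Serre duality, a solution always exists for $n=1$, and it exists for $n\geq2$ exactly when
\begin{equation}\label{obs}
\langle\kappa^{A_1}\cdots\kappa^{A_{n-2}}\beta\rangle=0\, .
\end{equation}
It depends linearly and smoothly on $\beta$. To identify condition \eqref{obs}, apply Eq.~\eqref{div} to a trial field with the value \eqref{spindata} and $X\psi=0$ on $\Sigma$, and contract with $u_B{}^{A'}$. Up to sign, the right side is the average in Eq.~\eqref{obs}. The condition is therefore the Gauss constraint.

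The data for $\psi$ at each point of $\Sigma$ are now fixed by $\Phi_0^{A\ldots L}$ and its first derivatives at that point. Global existence and the absence of tails follow by integration along rays, as before.

Under a conformal change \cite{PR},
\begin{equation}
\tilde\nabla_{AA'}=\nabla_{AA'}-\Upsilon_{BA'}\kappa^B\partial_A-\Upsilon_{AB'}\bar\kappa^{B'}\bar\partial_{A'}\, .
\end{equation}
With $\tilde\psi=\Omega^{-n-3}\psi$, Eqs.~\eqref{X1} and \eqref{X2} hold with $\Omega^{-n-3}$ in place of $\Omega^{-3}$. Apart from this factor, the two terms of $C_{A'}$ change by $\pm(\kappa^A\Upsilon_{AA'}\psi+v\bar\partial_{A'}\psi)$, and these changes cancel. Equation \eqref{spindata} is covariant with the usual weight $\tilde\Phi^{A\ldots L}=\Omega^{-n-1}\Phi^{A\ldots L}$. The evolution is thus conformally invariant.

Finally, in flat spacetime $XC_{A'}=\bar\partial_{A'}X^2\psi=0$. As in Sec.~\ref{new}, $C_{A'}$ then vanishes everywhere when the Weyl tensor does, and Eq.~\eqref{div} becomes Eq.~\eqref{zrm}.

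\section{Tail-free couplings of the massless Klein--Gordon equation}
\label{coup}

We now ask whether the tails could be removed with $\Phi$ alone, by an equation
\begin{equation}\label{N}
P\Phi+N(\Phi)=f\, .
\end{equation}
Consider fields supported in the causal future $J^+(A)$ of a compact set $A$. Let $\|\cdot\|_0$ and $\|\cdot\|_1$ be their $L^2$ and $H^1$ norms over $t<\tau$. We call $N$ a \emph{lower-order coupling} if, for all $A$ and $\tau$, it preserves this support condition and
\begin{equation}\label{low}
\|N(\Phi)\|_0\leq c\,\|\Phi\|_0^{1-s}\|\Phi\|_1^{s}
\end{equation}
for some constants $c$ and $0\leq s<1$. It need not be linear or local. Examples are mass and curvature terms, and the Bohm potential truncated at any finite value.

Let $L(A)$ be the union of the future rays issuing from $A$. We say that $N$ \emph{removes the tails} if, for every smooth $f$ of compact support, Eq.~\eqref{N} has a locally $H^1$ solution supported in $L(\mathrm{supp}f)$. We shall prove the following.
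\begin{enumerate}
\item[(a)] If no ray has conjugate points, a linear and conformally invariant coupling with $s=0$ removes the tails. It vanishes exactly when Eq.~\eqref{KG} is already tail-free.
\item[(b)] If some ray has a conjugate pair of multiplicity one, no lower-order coupling removes the tails.
\item[(c)] If the Cauchy surfaces are non-compact, one of these two cases occurs.
\end{enumerate}

We use three standard facts. First, the retarded Green operator $G$ of $P$ obeys the energy estimate
\begin{equation}\label{energy}
\|Gf\|_1\leq c\int^\tau\|f(t,\cdot)\|_{L^2}\,dt\leq c'\|f\|_0\, .
\end{equation}
By duality, $GZ$ is bounded on $L^2$ for every first-order differential operator $Z$.

Second, the ray segments with both ends in a compact set, including the constant ones, form a compact family. This holds because $t$ takes all real values along each inextendible ray.

Third, let $x_0$ lie to the future of $y_0$ and be conjugate to it along no ray. Near $(x_0,y_0)$, the kernel of $G$ is a smooth function plus one term
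\begin{equation}\label{sing}
\frac{U}{4\pi}\,s_j(\sigma)+\int e^{i\theta\sigma}r(x,y,\theta)\,d\theta
\end{equation}
for each ray joining the points. Here $\sigma$ is the world function for geodesics near that ray, $U$ is the square root of the modulus of the van Vleck determinant, and $r$ is a symbol of order $-1$ in $\theta$. The integer $j$ counts the intermediate conjugate points with multiplicity. For even $j$, $s_j=(-1)^{j/2}\delta(\sigma)$, and for odd $j$, $s_j=\pm\,\mathrm{pv}\,(\pi\sigma)^{-1}$. This is the description of $G$ as a Lagrangian distribution \cite{DH}, with its Maslov factor \cite{MF} written out. In relativity it is known as the four-fold singularity structure \cite{casals,HD}.

\emph{Proof of (a).} Without conjugate points, the exponential map is non-singular at null vectors. Near the null segments, $\sigma$ and $U$ are then smooth functions of the geodesic segment, and the two endpoints are local coordinates for it. For a smooth function $h$ of the segment, let $T_h$ have the kernel $hU\delta(\sigma)/4\pi$, summed over the future rays from $y$ to $x$. The sum is locally finite by compactness.

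Let $B$ be the transverse Jacobi matrix with $B(0)=0$ and $\dot B(0)=1$, and let $a=|\det B|^{1/2}$. In normal coordinates at $x$, $U=|\lambda|/a$ and the volume factor is $U^{-2}$. Hence
\begin{equation}\label{T}
T_hf(x)=\Big\langle\int_{\lambda<0}h\,a\,f(\gamma(\lambda))\,d\lambda\Big\rangle\, .
\end{equation}
The operator $T=T_1$ is a global version of the leading Hadamard term used in Ref.~\cite{nolan}. The transport equation for $U$, which is the intensity law in Eqs.~\eqref{GO}, cancels the $\delta'(\sigma)$ terms on each sheet of the cone. Hadamard's computation \cite{fried} therefore gives
\begin{equation}
PT=1+Q\, ,\qquad TP=1+Q'\, ,
\end{equation}
where $Q$ and $Q'$ are the operators $T_h$ with $h=P_xU/U$ and $h=P_yU/U$.

Fix $A$ and $\tau$, and weight the fields by $e^{-\mu t}$. By Eq.~\eqref{T}, the integral over $y$ of the modulus of the weighted kernel of $T_h$ is $O(1/\mu)$. The same holds for the integral over $x$, because $\sigma$ and $U$ are symmetric. Schur's test shows that $T_h$ has norm $O(1/\mu)$ on the weighted $L^2$ space. Thus $1+Q$ has a bounded retarded inverse, given by its Neumann series. We define
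\begin{equation}\label{Ndef}
N=-(1+Q)^{-1}QP\, .
\end{equation}
Equation \eqref{N} is then equivalent to $P\Phi=f+Qf$. Its unique retarded solution is $Tf$, which has no tail.

To obtain \eqref{low} with $s=0$, we must show that $QP$ is bounded on $L^2$. Split the function $h$ defining $Q$ by a cutoff in $(x,y)$. Close to the diagonal only the short geodesic contributes. There a Fourier expansion in charts writes $h$ as a rapidly convergent sum of products $\alpha(x)\beta(y)$. Since $T=(1+Q')G$, each product contributes the bounded operator
\begin{equation}
\alpha T\beta P=\alpha(1+Q')\big(\beta+G[\beta,P]\big)\, ,
\end{equation}
and the sum converges in norm.

Away from the diagonal, the kernel of $QP$ is locally a finite sum of smooth multiples of $\delta'(\sigma)$ and $\delta(\sigma)$. Between two level sets of $t$, these are Fourier integral operators of order at most zero. Their canonical relation is the graph of the null geodesic flow. Such operators are bounded on $L^2$ \cite{hor}, uniformly over the compact range of times involved. Integrating over the two times gives the bound.

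For fixed $k$ at $x$, a conformal change multiplies $a$ by $\Omega/\Omega(x)$ and $d\lambda$ by $\Omega^2/\Omega(x)^2$. Equation \eqref{T} gives $\tilde T\Omega^{-3}=\Omega^{-1}T$, so $N$ transforms like $P$. Lastly, $G-T$ has a locally integrable kernel, by \eqref{sing} and the Hadamard form near the diagonal. If $G$ has no tail, this kernel is supported on a set of measure zero. Then $T=G$ and $N=0$. The converse is immediate.

\emph{Proof of (b).} Let $y_0$ be the earlier point of the pair. Conjugate points on a ray are isolated, so $j$ is odd either just before or just after the later point. The light cone of $y_0$ thus contains a smooth three-dimensional piece $W$ on which $j$ is odd.

The caustic of $y_0$ has zero three-dimensional Hausdorff measure, by the area formula. Choose $x_0\in W$ outside it. By compactness, only finitely many other sheets of the cone pass through $x_0$. They are transverse to the generator of $W$, because distinct null directions are never orthogonal. Moving $x_0$ slightly along that generator, we arrange that exactly one ray joins $y_0$ to $x_0$.

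Near $(x_0,y_0)$, points with $\sigma\neq0$ are then joined by no ray. Choose a vector field $Z$ in the variable $x$ with $Z\sigma\neq0$. For $\sigma\neq0$, expression \eqref{sing} gives
\begin{equation}\label{ZG}
ZG(x,y)=\mp\frac{U\,Z\sigma}{4\pi^2\sigma^2}+O(|\sigma|^{-1})\, .
\end{equation}

In coordinates centred at $y_0$, take $f_\epsilon=\epsilon^{-5/2}F(y/\epsilon)$, where $F\geq0$ is a non-zero test function supported in the unit ball. Fix $\tau>t(x_0)$. By \eqref{energy}, $\|Gf_\epsilon\|_1$ stays bounded as $\epsilon\to0$. For a large fixed $\ell$, let $V_\epsilon$ be the layer $\ell\epsilon<\sigma(x,y_0)<2\ell\epsilon$ in a small neighbourhood of $x_0$. It is disjoint from $L(\mathrm{supp}f_\epsilon)$, and its volume is of order $\epsilon$. The integral of $f_\epsilon$ is of order $\epsilon^{3/2}$, and the leading term of \eqref{ZG} has a fixed sign. Hence $|ZGf_\epsilon|\geq c\,\epsilon^{-1/2}$ on $V_\epsilon$, and
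\begin{equation}\label{lower}
\|ZGf_\epsilon\|_{L^2(V_\epsilon)}\geq c_0>0\, .
\end{equation}

Suppose that $N$ removes the tails, and let $\Phi_\epsilon$ be the corresponding solutions. Their supports shrink to the light cone of $y_0$, so their volumes $\nu_\epsilon$ in $t<\tau$ tend to zero. The H\"older and Sobolev inequalities give $\|\Phi_\epsilon\|_0\leq c\,\nu_\epsilon^{1/4}\|\Phi_\epsilon\|_1$. Since $\Phi_\epsilon-Gf_\epsilon=-GN(\Phi_\epsilon)$, the bounds \eqref{low} and \eqref{energy} yield
\begin{equation}
\|\Phi_\epsilon-Gf_\epsilon\|_1\leq c\,\nu_\epsilon^{(1-s)/4}\|\Phi_\epsilon\|_1\, .
\end{equation}
It follows first that $\|\Phi_\epsilon\|_1$ is bounded, and then that the left side tends to zero. But $\Phi_\epsilon$ vanishes on $V_\epsilon$, which contradicts \eqref{lower}.

\emph{Proof of (c).} We combine the null version of an argument of Warner \cite{warner} with the known obstruction to the refocusing of light \cite{CR,bauer}. Suppose that a point $y$ has a future conjugate point $x$, and that all its conjugate points have multiplicity two. Label the rays from $y$ by their directions $e$.

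At $x$ we have $B=0$, with $\dot B$ invertible. The matrix $B\dot B^{-1}$ is symmetric, and its $\lambda$ derivative at $x$ is the identity. On nearby rays its eigenvalues therefore cross zero, and by hypothesis they do so together. The implicit function theorem, applied to the trace, shows that this happens at a smooth parameter $\lambda_*(e)$.

Let $z(e)$ be that point and $k(e)$ the tangent there. Since $B=0$, we have $\partial_iz=\alpha_ik$, where $i=1,2$ refers to coordinates for $e$. The symmetry $\nabla_1\partial_2z=\nabla_2\partial_1z$ gives
\begin{equation}
\alpha_2\nabla_1k=\alpha_1\nabla_2k\quad\text{modulo }k\, .
\end{equation}
The vectors $\nabla_ik$ are independent modulo $k$, because $\dot B$ is invertible. So $\alpha_i=0$ and $z(e)=x$.

The directions whose rays reach $x$ as a conjugate point thus form an open set. By compactness the set is also closed, so it is the whole sphere. Every future ray from $y$ then enters the interior of $J^+(y)$ after $x$ at the latest. The boundary of $J^+(y)$ lies in $J^+(y)\cap J^-(x)$ and is compact. As in the proof of Penrose's singularity theorem \cite{wald}, this is impossible when the Cauchy surfaces are non-compact.

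\section{Discussion}

Equation \eqref{main} shares with Eq.~\eqref{AH} a local Lagrangian, conformal invariance and a current carried along null geodesics. In addition, it is linear, accepts all Cauchy data, continues through caustics, gives the usual field on conformally flat backgrounds, and applies to every spin.

Section~\ref{coup} settles the suggestion of Ref.~\cite{AH} for lower-order couplings and non-compact Cauchy surfaces: all such couplings leave tails precisely when some ray has conjugate points. The Schwarzschild exterior is an example, since neighbouring circular photon orbits meet again. By contrast, whenever Eq.~\eqref{AH} can carry a smooth global wave along every ray, Sec.~\ref{old} shows that case (a) applies. This includes the Bianchi I universes, through the waves written down in Ref.~\cite{AH}. There the linear coupling \eqref{Ndef} removes the tails and keeps the intensity law, although it is non-local and we give no action for it.

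The two linear theories are closely related. Their responses \eqref{sol} and \eqref{T} differ only in the weights $b$ and $a$. The Raychaudhuri equation reads $\ddot a+(\mathcal R+\varsigma^2)a=0$, where $\pm\varsigma$ are the eigenvalues of the shear of the light cone. Thus Eq.~\eqref{b} keeps Ricci focusing and omits focusing by shear. If $\pm w$ are the transverse eigenvalues of the Weyl tidal matrix at $x$, then $\varsigma^2=w^2\lambda^2/9+O(\lambda^3)$ and
\begin{equation}
\frac ba=1+\frac{w^2\lambda^4}{180}+O(\lambda^5)\, .
\end{equation}
The amplitude of a front of $\Phi$ in Eq.~\eqref{main} therefore departs from geometrical optics at second order in the Weyl tensor.

There are two other costs. The field $\psi$ has more degrees of freedom than $\Phi$, and on a general background the data \eqref{data} need not keep their form on a later surface. Also, the energy derived from \eqref{Lag} is not positive for general $\psi$, so we have treated the theory only as a classical one on a fixed background. Statement (b) shows that a substantial change of Eq.~\eqref{KG} cannot be avoided if tails are to be removed on every background. Whether this can also be done with positive energy remains open.

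\end{document}
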